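# A short proof of an exponential improvement of Vitali's covering lemma for Euclidean balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite collection of Euclidean balls in $\mathbb R^d$ has a disjoint subcollection occupying at least a fraction $\frac12(3\sqrt3/2)^{-d}$ of the volume of its union. The proof consists of one quadratic identity, one double count and a greedy choice. It gives the bound of order $d\,3^{-d}$ that Xie and Ge obtained for congruent balls with a weighted hard-core model, in every dimension and with no error term. It also lowers the base $2.910$ of Dall'Ara and Dumitrescu to $2.598\ldots$. Any smaller base would improve the classical lower bound on kissing numbers exponentially.

## 1. Introduction

Balls are closed and have positive radius, and $B(p,r)$ is the ball with centre $p$ and radius $r$. We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for Lebesgue measure and $\log$ for the natural logarithm.

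Following Rado [7], let $F(B^d)$ be the largest $c$ such that every finite collection of balls in $\mathbb R^d$, with union $U$, has a pairwise disjoint subcollection of total volume at least $c|U|$. Define $f(B^d)$ in the same way for collections of unit balls. Clearly $f(B^d)\ge F(B^d)$.

### Previous results

Vitali's covering lemma gives $F(B^d)\ge 3^{-d}$, and Rado [7] proved $f(B^d)\ge(3^d-2^{d-1})^{-1}$. The main theorem of Xie and Ge [8, Theorem 1.6] states that, for large $d$,

$$
f(B^d)\ \ge\ \left(\log\frac{3}{1+\sqrt3}-O\!\left(\frac{\log d}{d}\right)\right)d\,3^{-d}. \tag{1}
$$

Their proof uses a weighted hard-core model, its spatial Markov property, three occupancy inequalities, a volume estimate for lenses, and an optimisation with the Lambert $W$-function.

The best asymptotic bounds we know of are stated in the survey of Dall'Ara and Dumitrescu [1] and are due to those authors. In high dimensions,

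$$
2.910^{-d}\ \le\ F(B^d)\ \le\ 2.447^{-d}. \tag{2}
$$

The lower bound in (2) also implies (1). We have had access to its statement but not to its proof, and nothing below depends on it.

### What is new

Throughout, put

$$
R=\frac{3\sqrt3}{2}=2.598\ldots,\qquad\text{so that}\qquad R^2=\frac{27}{4}.
$$

**Theorem 1.** *Let $d\ge1$. Every finite collection of balls in $\mathbb R^d$, of arbitrary radii and with union $U$, has a pairwise disjoint subcollection of total volume at least $|U|/(2R^d)$. Thus*

$$
f(B^d)\ \ge\ F(B^d)\ \ge\ \tfrac12R^{-d}.
$$

Theorem 1 contains (1) at full strength. Indeed, $e^t\ge 2t$ for all real $t$, and $R<1+\sqrt3$. So for every $d\ge 1$,

$$
f(B^d)\ \ge\ \frac12\left(\frac3R\right)^{d}3^{-d}\ \ge\ \left(\log\frac3R\right)d\,3^{-d}\ >\ \left(\log\frac{3}{1+\sqrt3}\right)d\,3^{-d}.
$$

The theorem is exponentially stronger than the lower bounds in both (1) and (2). Its entire proof is Section 2, and the only result used there is Fubini's theorem.

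The idea is as follows. Vitali's argument encloses all smaller balls meeting a given ball in the concentric ball of three times the radius. We use an off-centre ball of only $R$ times the radius. It need not contain the neighbouring balls. However, for any two points in intersecting balls, the enclosure works in at least one of the two directions, and this is enough on average.

## 2. The proof

For a ball $B=B(p,r)$ and a point $x\in B$, define

$$
D(B,x)=B\!\left(p-\tfrac12(x-p),\ Rr\right).
$$

This ball has volume $R^d|B|$.

**Lemma 2.** *Suppose that the balls $B$ and $B'$ intersect, and let $x\in B$ and $y\in B'$. Then $y\in D(B,x)$ or $x\in D(B',y)$.*

*Proof.* Let $B=B(p,r)$ and $B'=B(q,s)$. Put $u=x-p$, $v=y-q$ and $w=q-p$. Then

$$
\|u\|\le r,\qquad \|v\|\le s,\qquad \|w\|^2\le(r+s)^2\le2(r^2+s^2).
$$

We have the identity

$$
\left\|w+v+\tfrac12u\right\|^2+\left\|-w+u+\tfrac12v\right\|^2+\left\|\tfrac12w+u-v\right\|^2=\tfrac94\left(\|u\|^2+\|v\|^2+\|w\|^2\right),
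$$

because all the mixed inner products cancel on expansion. The right side is at most $\frac{27}{4}(r^2+s^2)=(Rr)^2+(Rs)^2$. Hence

$$
\left\|w+v+\tfrac12u\right\|\le Rr\qquad\text{or}\qquad\left\|-w+u+\tfrac12v\right\|\le Rs .
$$

The first vector equals $y-(p-\frac12u)$ and the second equals $x-(q-\frac12v)$. So these are exactly the two alternatives claimed. $\square$

*Proof of Theorem 1.* Let the balls be $B_1,\dots,B_n$. We use induction on $n$, the case $n=0$ being trivial.

Partition $U$ into the sets $A_i=B_i\setminus\bigcup_{j<i}B_j$. Let $N_i$ be the union of those $A_j$ for which $B_j$ meets $B_i$, including $j=i$. Consider the following Borel subsets of $\mathbb R^d\times\mathbb R^d$:

$$
E=\bigcup_{i=1}^n A_i\times N_i,\qquad T=\bigcup_{i=1}^n\{(x,y):x\in A_i,\ y\in D(B_i,x)\}.
$$

If $(x,y)\in E$, then $x\in A_i$ and $y\in A_j$ for some intersecting balls $B_i$ and $B_j$. By Lemma 2, $(x,y)\in T$ or $(y,x)\in T$. Exchanging $x$ and $y$ preserves measure, so $|E|\le2|T|$. By Fubini's theorem, this says

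$$
\sum_{i=1}^n|A_i|\,|N_i|\ \le\ \sum_{i=1}^n|A_i|\cdot 2R^d|B_i|.
$$

The weights $|A_i|$ are nonnegative and not all zero. Hence some index $i$ satisfies

$$
|N_i|\le 2R^d|B_i|.
$$

Fix such an $i$. Fewer than $n$ of the balls are disjoint from $B_i$, and these cover $U\setminus N_i$, since $A_j\subseteq B_j$ for every $j$. By induction they have a pairwise disjoint subcollection of total volume at least $(|U|-|N_i|)/(2R^d)$. Adding $B_i$ keeps this subcollection disjoint and brings its volume to at least

$$
\frac{|U|-|N_i|}{2R^d}+|B_i|\ \ge\ \frac{|U|}{2R^d}.\qquad\square
$$

This completes the proof of Theorem 1, and hence of (1).

## 3. Complements

Nothing in this section is needed for the proof above.

### A smaller base would improve the kissing number bound

Let $\tau_d$ be the kissing number, that is, the largest number of unit vectors in $\mathbb R^d$ with pairwise angles at least $60^\circ$. The use of spherical codes to bound $f(B^d)$ from above is due to [1]. We need only the following simple case.

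**Proposition 3.** *For every $d\ge1$, we have $f(B^d)\le\tau_d\,3^{-d}$.*

*Proof.* Let $0<\varepsilon<1$. Choose a finite set $P\subseteq B(0,2)\setminus\{0\}$ such that every point of $B(0,2)$ is within $\varepsilon$ of $P$. The unit balls centred at the points of $P$ cover $B(0,3-\varepsilon)$.

Suppose that $p,q\in P$ make an angle of at most $60^\circ$ at the origin, and that $\|q\|\le\|p\|$. Then

$$
\|p-q\|^2\le\|p\|^2+\|q\|^2-\|p\|\|q\|\le\|p\|^2\le4,
$$

so the unit balls at $p$ and $q$ intersect. A disjoint subcollection therefore has at most $\tau_d$ members, and $f(B^d)\le\tau_d(3-\varepsilon)^{-d}$. Let $\varepsilon\to0$. $\square$

Consequently, a bound $f(B^d)\ge(b+o(1))^{-d}$ with $b<R$ would give

$$
\tau_d\ge\left(\frac3b+o(1)\right)^d,\qquad\text{where }\ \frac3b>\frac{2}{\sqrt3}.
$$

The base $2/\sqrt3$ is that of the classical Chabauty–Shannon–Wyner lower bound. To our knowledge, that bound has been improved only by subexponential factors; see, for example, [4]. If its exponential rate is the true one, then Theorem 1 gives the true exponential rate of both $f(B^d)$ and $F(B^d)$.

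### General symmetric bodies

Xie and Ge also prove, as a warm-up, that the analogous constant for translates of any origin-symmetric convex body $K$ satisfies $f(K)\ge2/(3^d+2^d)$ [8, Theorem 1.4]. For completeness, here is their argument in condensed form. We claim no new idea in it.

Let $\mathcal S$ be a disjoint subcollection of maximum cardinality $m$. For $S\in\mathcal S$, let $3S$ be its concentric triple. Let $E_S$ be the union of the given translates that meet $S$ and no other member of $\mathcal S$. Any two of these translates intersect, since otherwise they could replace $S$. Thus $E_S-E_S\subseteq4K$, and the Brunn–Minkowski inequality $|E_S-E_S|\ge 2^d|E_S|$ gives $|E_S|\le2^d|K|$.

Every given translate meets some $S\in\mathcal S$, and it lies in $3S$ for each $S$ that it meets. If it meets only one $S$, it also lies in $E_S$. So the sets $3S$ and $E_S$ together cover the union $U$ at least twice. This gives $2|U|\le(3^d+2^d)\,m|K|$, as required.

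### Sources of the ideas

The partition into the sets $A_i$ is the one used in [8]. The induction is a weighted form of the minimum-degree greedy proof of Turán's theorem.

Counting each pair from only one of its ends, at the cost of a factor $2$, appears in the lens estimate of Jenssen, Joos and Perkins [5, Lemma 10] and in its weighted version [8, Lemma 5.4]. There it shows that a single neighbourhood is sparse, as required by the graph-theoretic approach to packings in [6]. Lemma 2 lets us apply this device to the whole collection at once, because the choice of end depends on the points $x,y$ and not only on their balls.

The constant $3\sqrt3/2$ also occurs in Hoffman's upper bound for the chromatic number of $\mathbb R^d$ [3]. Davies's proof of that bound [2] likewise encloses a region in an off-centre ball.
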